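# Correlation Function at the Lifshitz Points of the *n*-Vector Model above the Upper Critical Dimension

Claude

*Autonomous unpublished manuscript*

The spin-spin correlation function at an anisotropic Lifshitz point of arbitrary order is known exactly for the spherical model, the limit $n=\infty$ of the $n$-vector model. We prove that the same scaling function holds at every finite $n$, in every dimension above the upper critical one. The result covers the weakly coupled soft-spin ANNNI model, and Ising, XY and Heisenberg spins with spread-out competing interactions. The asymptotic formula is uniform in the direction and has a power-law error bound. It implies that the critical correlations change sign. The proof is a self-contained renormalization group argument that uses no correlation inequality.

## 1 Introduction

Suppose that interactions compete along $m$ of the $d$ axes of a lattice. If the terms $k_\parallel^2,\dots,k_\parallel^{2L-2}$ of the inverse propagator vanish at criticality, the system is at an $m$-axial Lifshitz point of order $L-1$ [1, 2]. The standard example is the ANNNI model, with $m=1$ and $L=2$. The critical dimensions of the spherical model are $d_-=2+m-m/L$ and $d_+=d_-+2$.

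Frachebourg and Henkel [3] found the correlation function of the spherical model at these points,

$$\mathcal C(r_\parallel,r_\perp)\sim r_\perp^{-(d-d_-)}\,\Phi\big(\mathrm{const}\cdot r_\parallel/r_\perp^{1/L}\big),\tag{1.1}$$

with an explicit function $\Phi$ that need not be positive. Their calculation depends on the Gaussian nature of that model.

Finite $n$ has since been studied by local scale invariance [4], two-loop expansions [5, 6], the $1/n$ expansion [7] and truncated flow equations [8]. These methods give no error bounds. For $d>d_+$, power counting predicts (1.1) at every $n$ [1], but we know of no proof for any finite $n$.

Proofs do exist at ordinary critical points. The lace expansion treats ferromagnets with $n\le2$ in $d>4$ [9]. Rigorous renormalization treats weak $|\phi|^4$ coupling in $d=4$ [10, 11]. The closest result is due to Park [12], who obtains the critical two-point function for all $n$ and $d\ge4$ when the interaction is the Laplacian or a fractional power of it. The first approach needs positive correlations, which fail here. The second has been developed for isotropic scaling.

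We construct Lifshitz points of every order and prove (1.1) for all $n\ge1$ and all $d>d_+$, in the presence of a small parameter. Several of our tools are adapted from earlier work:

- the polymer expansion and its cancellation identity, from Brydges [13];
- localization, the large-field scale and nilpotent sources, from Bauerschmidt, Brydges and Slade [11, 14];
- a decaying large-field weight, as in [12];
- the transfer of quadratic terms into the covariance, as in [11, 15].

The finite-range decompositions of [16] are isotropic, so we build an anisotropic one. We use only one norm, in which the quartic term has size one. No perturbative calculation is then needed.

Section 2 states the theorem and its consequences. Section 3 controls one renormalization step, and section 4 iterates it. Section 5 discusses the results. The covariance estimates are proved in appendix A and the local estimates in appendix B.

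## 2 Correlation functions

Let $L\ge2$ and $1\le m\le d-1$. Give the first $m$ axes weight $w_i=1$ and the others weight $w_i=L$. For a multi-index $\alpha$ and a vector $x$, put

$$|\alpha|=\sum_iw_i\alpha_i,\qquad \varrho(x)=\max_i|x_i|^{1/w_i},\qquad Q=\sum_iw_i,\qquad \Delta=\frac Q2-L .\tag{2.1}$$

Degrees of polynomials in $x$ or $k$ are counted with these weights. Note that $2\Delta=L(d-d_-)$, and that $d>d_+$ means $Q\ge4L+1$. *Symmetric* means invariant under reflections of the axes and permutations of axes of equal weight.

Let $\Lambda_N$ be the torus with sides $\ell^{Nw_i}$, and let $\omega_i=2-2\cos k_i$. Fields $\phi_x\in\mathbb R^n$ on $\Lambda_N$ carry the weight $e^{-\mathcal H}d\phi$, where

$$\mathcal H=\frac1{2\epsilon}(\phi,E_\kappa\phi)+\sum_xu(\phi_x),\qquad E_\kappa=E_0+\sum_\beta\kappa_\beta\,\omega^\beta,\qquad E_0=c_\parallel\sum_{i\le m}\omega_i^L+c_\perp\sum_{i>m}\omega_i .\tag{2.2}$$

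Here $c_\parallel,c_\perp>0$, and operators are identified with their Fourier symbols. We assume that $e^{-u}$ is entire, $O(n)$ invariant and positive on $\mathbb R^n$, and that for some $g,c,C>0$

$$u(\phi)=g(\phi\cdot\phi)^2+O(|\phi|^6)\ \text{ near }0,\qquad |e^{-u(\phi)}|\le e^{C|\mathrm{Im}\,\phi|^4-c\min(|\phi|^2,|\phi|^4)}\ \text{ for }|\mathrm{Im}\,\phi|\le c .\tag{2.3}$$

Let $P_0=c_\parallel\sum_{i\le m}k_i^{2L}+c_\perp\sum_{i>m}k_i^2$. For a polynomial $P$ that is homogeneous of degree $2L$ and positive for $k\neq0$, let $G_P(x)=(2\pi)^{-d}\int e^{ikx}P(k)^{-1}dk$. This function is smooth for $x\ne0$ and homogeneous of degree $-2\Delta$.

**Theorem.** *Let $d>d_+$ and $n\ge1$. There is an odd integer $\ell$ with the following property. For all small $\epsilon>0$ there are symmetric couplings $\kappa_\beta$, with $\sup_k|E_\kappa-E_0|\le\epsilon/2$, such that $\mathcal C(x)=\lim_{N\to\infty}\langle\phi^1_0\phi^1_x\rangle_{\Lambda_N}$ exists and*

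$$|\mathcal C(x)-\epsilon\,G_P(x)|\le \mathrm{const}\cdot\varrho(x)^{-2\Delta-1/8}\qquad(x\ne0).\tag{2.4}$$

*The constant does not depend on $x$. The couplings can be chosen in either of two ways:*

*(i) only $\kappa_\beta$ with $|\beta|<L$ occur, and $P=P_0+O(\epsilon)$ is symmetric and homogeneous of degree $2L$;*

*(ii) only $\kappa_\beta$ with $|\beta|\le L$ occur, and $P=P_0$.*

### 2.1 Soft spins and spins of fixed length

The choice $u=(\phi\cdot\phi)^2$ gives, after rescaling $\phi$, the $|\phi|^4$ model with coupling $\epsilon^2$. For $m=1$ its interactions reach distance $L$ along one axis and distance one along the others. For $L=2$ it is the soft-spin ANNNI model.

Next let $\sigma$ be uniform on the sphere $|\sigma|^2=n$, and define $e^{-u(\phi)}=e^{-\phi\cdot\phi/2}\int e^{\phi\cdot\sigma}d\sigma$. Then $g=1/(4n+8)$. The even moments of $\sigma^1$ beyond the second are smaller than the Gaussian ones, so $u>0$ for real $\phi\neq0$. Also $u\ge\frac12|\phi|^2-\sqrt n|\phi|$ for real $\phi$, and $|e^{-u(\phi+i\phi')}|\le e^{|\phi'|^2/2-u(\phi)}$. These facts give (2.3).

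Integrating out $\phi$ yields the spin model with weight $\exp\frac12(\sigma,J\sigma)$, where $J=(1+E_\kappa/\epsilon)^{-1}$ decays exponentially. Given $\sigma$, the field $\phi$ is Gaussian with mean $J\sigma$ and covariance $J$. Hence $\langle\sigma\sigma\rangle=J^{-1}\langle\phi\phi\rangle J^{-1}-J^{-1}$. Since $J^{-1}$ has finite range, the theorem gives

$$\lim_{N\to\infty}\langle\sigma_0^1\sigma_x^1\rangle=\epsilon\,(1+\kappa_0/\epsilon)^2\,G_P(x)+O\big(\varrho(x)^{-2\Delta-1/8}\big).\tag{2.5}$$

For $n=1$ this is a result about Ising spins.

### 2.2 The scaling function

For $m=1$, the polynomial $P$ in (i) is $P_0$ with shifted constants $c_\parallel,c_\perp$. So let $P=P_0$. Writing $1/P=\int_0^\infty e^{-tP}dt$ gives

$$G_P(x)=\int_0^\infty\frac{e^{-r_\perp^2/4c_\perp t}\,dt}{(4\pi c_\perp t)^{(d-m)/2}}\prod_{i\le m}\int\frac{dk}{2\pi}\,e^{ikx_i-c_\parallel tk^{2L}} .\tag{2.6}$$

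For $x_\parallel=r_\parallel e_1$, this is a positive multiple of $r_\perp^{-(d-d_-)}\Phi(y)$. Here $y=(4c_\perp/c_\parallel)^{1/2L}r_\parallel/r_\perp^{1/L}$ and

$$\Phi(y)=L\int_0^\infty \tau^{\Delta/L-1}e^{-\tau}\,\mathsf g(y\tau^{1/2L})\,d\tau=\sum_{k\ge0}\frac{(-1)^k}{(2k)!}\,\Gamma\Big(\frac{2k+1}{2L}\Big)\Gamma\Big(\frac{\Delta+k}L\Big)y^{2k},\tag{2.7}$$

with $\mathsf g(y)=\int e^{iky-k^{2L}}dk$. This is the series of [3].

The moments $\int y^{2i}\mathsf g(y)\,dy$ vanish for $1\le i\le L-1$. Since $2\Delta>2L$, Fubini's theorem applies to (2.7), and the same moments of $\Phi$ vanish. Thus $y^2\Phi$ is orthogonal to all polynomials in $y^2$ of degree at most $L-2$. It follows that $\Phi$ changes sign at least $L-1$ times on $y>0$.

For $d=5$, $m=1$, $L=2$, inserting $\int_0^\infty y^4\mathsf g\,dy=-24\pi$ into (2.6) gives

$$G_P(r_\parallel,0)=-\frac{3c_\parallel}{\pi^2c_\perp^2}\,r_\parallel^{-5}.\tag{2.8}$$

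## 3 One renormalization step

Constants $C,c$ depend only on $d,m,L,n,u,c_\parallel,c_\perp$. Constants $C_\ell,c_\ell$ may also depend on $\ell$, and $C_A$ on $\ell$ and a second parameter $A$. We take $\ell$ large, then $A$ large, then an initial scale $j_0$ large, and finally $\epsilon$ small.

Put $h_j=\ell^{-jQ/4}$ and $\eta_j=\ell^{-j/8}$. The hypothesis $d>d_+$ enters through

$$\ell^{-j\Delta}\le\eta_j^2\,h_j .\tag{3.1}$$

### 3.1 Blocks, fields and norms

Let $E$ be a symmetric polynomial in $\omega$ of bounded degree, with coefficients within $C\epsilon$ of those of $E_0$ and with only monomials $|\beta|\ge L$. Appendix A gives symmetric positive semidefinite kernels $\Gamma_j$, continuous in $E$, with $E^{-1}=\sum_{j\ge1}\Gamma_j$ and

$$\Gamma_j(x)=0\ \text{ unless all }|x_i|<\tfrac12\ell^{(j+1)w_i},\qquad|\nabla^\alpha\Gamma_j|\le C_\ell\,\ell^{-j(2\Delta+|\alpha|)} .\tag{3.2}$$

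Here $\nabla$ is the forward difference, and $\alpha$ ranges over a large finite set. We merge all $\Gamma_j$ with $j\le j_0$ into $\Gamma_{j_0}$. For small $\epsilon$, the kernels $\epsilon\Gamma_j$, $j\ge j_0$, still obey (3.2). At scale $j$, let $\zeta$ be the Gaussian field whose $n$ components are independent with covariance $\epsilon\Gamma_j$.

A *$j$-block* is a box with sides $\ell^{jw_i}$ centred on $\prod_i\ell^{jw_i}\mathbb Z$. A *polymer* $X$ is a finite union of $|X|$ blocks. Blocks *touch* if they share at least a corner, and this defines connectedness. A connected $X$ is *small* if $|X|\le2^d$. It is *near* a site $a$ if it contains or touches the block $B_a\ni a$.

Let $X^*$ be $X$ enlarged by $2^d$ layers of blocks. Let $\hat X$ be the union of the $(j+1)$-blocks that meet $X^*$. For connected $X$ (appendix B),

$$|\hat X|\le2^d+\tfrac14(|X|-2^d)_+ .\tag{3.3}$$

With $T_i$ the unit shift, define central differences $D_i^{2k}=(T_i+T_i^{-1}-2)^k$ and $D_i^{2k+1}=\frac12(T_i-T_i^{-1})D_i^{2k}$. Put $D^\alpha=\prod_iD_i^{\alpha_i}$. Let $\pi_\alpha$ be the polynomials dual to them, so that $D^\beta\pi_\alpha(0)=\delta_{\alpha\beta}$. For complex fields, set

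$$\|\phi\|_{j,X}=h_j^{-1}\max_{x\in X}\ \max_{\alpha\in\{0,\dots,2Q\}^d}\ell^{j|\alpha|}|D^\alpha\phi_x| .$$

Let $[\phi]_{j,X}$ be the same maximum restricted to $|\alpha|\ge Q$. Define

$$\mu_j(X)=\ell^{-jQ/2}\sum_{x\in X}|\phi_x|^2,\qquad\nu_j(X)=\sum_{B\subset X}[\phi]_{j,B}^2,\qquad W_j(X)=e^{\nu_j(X)-\mu_j(X)},$$

and the strip $S_j(X)=\{\|\mathrm{Im}\,\phi\|_{j,X}<1\}$. For a $(j+1)$-polymer $U$, the definitions give

$$\|\phi\|_{j,X}\le\ell^{-Q/4}\|\phi\|_{j+1,X},\qquad\mu_j=\ell^{Q/2}\mu_{j+1},\qquad\nu_j(U)\le\ell^{-Q}\nu_{j+1}(U).\tag{3.4}$$

Put $\xi_B=\eta_j^{-2}\|\zeta\|_{j,B}$. Appendix B shows that

$$\|\phi\|_{j,B}^2\le C\big(\mu_j(B)+\nu_j(B)\big),\qquad\mathbb E\prod_{B\subset U}e^{2c_\ell\xi_B^2}\le2^{|U|}.\tag{3.5}$$

A *local polynomial* is an expression

$$v=v_0+r+g_v(\phi\cdot\phi)^2,\qquad r=\sum_{|\alpha|+|\beta|\le Q/2}z_{\alpha\beta}\,D^\alpha\phi\cdot D^\beta\phi,\qquad z_{\alpha\beta}=z_{\beta\alpha},$$

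with real coefficients. We write $v(X)$ for its sum over the sites of $X$. Its norm is

$$\|v\|_j=\max\big(\ell^{jQ}|v_0|,\ \ell^{j(Q/2-|\alpha|-|\beta|)}|z_{\alpha\beta}|,\ |g_v|\big).$$

Suppose $|g_v-g|\le g/2$ and $\|v_0+r\|_j\le\ell^{-Q}$. Then for a $j$-block $B$, $i\in\{j,j+1\}$ and $\phi\in S_i(B)$ (appendix B),

$$|e^{-v(B)}|\le\exp\big\{C\ell^{(j-i)Q}+\tfrac12\nu_j(B)-7\mu_i(B)\big\}.\tag{3.6}$$

Now fix sites $a,b$. Let $j_*$ be the largest $j\ge j_0$ with $\ell^j\le\varrho(a-b)$, or $j_0$ if there is none. Introduce commuting sources with $s^2=t^2=0$. For $F=F_0+sF_a+tF_b+stF_{ab}$, use the submultiplicative norm

$$|F|_j=|F_0|+\ell^{j\Delta}(|F_a|+|F_b|)+\ell^{2\Delta\min(j,j_*)}|F_{ab}| .$$

On the torus $\Lambda$ we follow functions of the form

$$Z[V,f,K](\phi)=e^{f(\phi)}\sum_Xe^{-V(\Lambda\setminus X)}K(X),\tag{3.7}$$

summed over all $j$-polymers. The data are *admissible* at scale $j$ if the following hold, with a constant $M$ fixed below.

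**(a)** $V=r+g_j(\phi\cdot\phi)^2$ is symmetric, $\|r\|_j\le M\eta_j$ and $|g_j-g|\le g/4$.

**(b)** $f=s\,l_a+t\,l_b+st\,q$, where $l_a(\phi)=\sum_{|\alpha|\le Q/2}\lambda^a_\alpha\cdot D^\alpha\phi_a$ with real $|\lambda_\alpha^a|\le2\ell^{j|\alpha|}$, and likewise for $b$.

**(c)** $K(\emptyset)=1$, and $K$ factorizes over connected components. $K(X)$ depends on the field within distance $Q$ of $X$, is holomorphic on $S_j(X)$, and is real for real fields. $K_0$ is invariant under $O(n)$, block translations and the lattice symmetries. $K_a,K_b$ are odd in $\phi$, and $K_{ab}$ is even. For connected $X$, these three components vanish unless $X$ is near $a$, near $b$, or near both, respectively. Finally,

$$\|K\|_j:=\sup_{X\text{ connected}}\ \sup_{\phi\in S_j(X)}A^{(|X|-2^d)_+}\frac{|K(X,\phi)|_j}{W_j(X,\phi)}\le\eta_j .\tag{3.8}$$

### 3.2 The step

**Proposition.** *Take admissible data at a scale $j\ge j_0$, on $\mathbb Z^d$ or on $\Lambda_N$ with $N\ge j+2$. There are a symmetric local polynomial $v$, a source term $f'$, and a $K'$ satisfying (c) at scale $j+1$, such that on the torus*

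$$\mathbb E\,Z[V,f,K](\phi+\zeta)=e^{v_0(\Lambda)}Z[V-v+v_0,f',K'](\phi).\tag{3.9}$$

*The objects $v$ and $K_0'$ depend only on $V$, $K_0$ and the covariance. Moreover,*

$$\|v\|_j\le\tfrac M2\eta_j,\qquad|\lambda'_\alpha-\lambda_\alpha|\le C\eta_j^3\ell^{j|\alpha|},\qquad\big|q'-q-\mathbb E[l_a(\zeta)l_b(\zeta)]\big|\le C\eta_j\ell^{-2j_*\Delta}\,1_{j\ge j_*}.\tag{3.10}$$

The proof has five steps. We write $\eta=\eta_j$.

**Step 1: subtractions.** Let $F^{(k)}$ be the symmetric $k$-linear form in the Taylor series of $F$ at $\phi=0$. Say that $F$ has *order* $\vartheta$ if $F^{(k)}(P_1,\dots,P_k)=0$ for all $k\ge0$ and all polynomial fields with $kQ/4+\sum_i\deg P_i<\vartheta$. Multiplication by a holomorphic function preserves this property.

For small $X$, put $F=e^{V(X)}K(X)$. Then $|F|_j\le C\eta$ for $\|\phi\|_{j,X}<1$. By appendix B, each block $B\subset X$ determines a unique local polynomial $v_{B,X}$ such that $F_0-v_{B,X}(B)$ has order $Q+\frac12$. It obeys $\|v_{B,X}\|_j\le C\eta$. Put

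$$F_a^{\rm lin}(\phi)=F_a^{(1)}\Big(\sum_{|\alpha|\le Q/2}\pi_\alpha(\cdot-a)D^\alpha\phi_a\Big),$$

and likewise for $b$. Define

$$p(B,X)=1_{B\subset X}\frac{v_{B,X}(B)}{|X|}+1_{B=B_a}\big(sF_a^{\rm lin}+stF_{ab}(0)\big)+1_{B=B_b}\,tF_b^{\rm lin},$$

with $p(B,X)=0$ if $X$ is not small. Cauchy's estimate gives $|p(B,X)|_j\le C\eta(1+\|\phi\|_{j,B})^4$. By parity, the components $0,a,b,ab$ of

$$K^\circ(X)=K(X)-e^{-V(X)}\sum_Bp(B,X)\tag{3.11}$$

have orders $Q+\frac12$, $\frac34Q$, $\frac34Q$ and $\frac12Q$.

Write $\bar p(B)=\sum_Xp(B,X)=v(B)+\psi(B)$, where $\psi$ collects the source terms and vanishes except on $B_a$ and $B_b$. By uniqueness and the invariance of $K_0$, the polynomial $v$ is symmetric and does not depend on $B$. Set

$$\tilde V=V-v,\qquad f'=f+st\,\mathbb E[l_a(\zeta)l_b(\zeta)]+\sum_B\psi(B).$$

The bound $\|v\|_j\le C\eta$ fixes $M$. Cauchy's estimate bounds the coefficient of $D^\alpha\phi_a$ in $F_a^{\rm lin}$ by $C\eta\,\ell^{-j\Delta}h_j^{-1}\ell^{j|\alpha|}$. For $j<j_*$, no small polymer is near both $a$ and $b$. Together with (3.1), this proves (3.10).

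**Step 2: the identity.** Let $\tilde{\mathbb E}$ be the normalized expectation tilted by $e^{sl_a(\zeta)+tl_b(\zeta)}$. The tilt shifts the mean of $\zeta$ and preserves its covariance. Define

$$\delta(B)=e^{-\psi(B)-V(B,\phi+\zeta)}-e^{-\tilde V(B)},\qquad\tilde K(X)=\sum_{Y\subset X}e^{-\psi(Y)}K(Y,\phi+\zeta)\prod_{B\subset X\setminus Y}\delta(B).$$

Where no argument is shown, it is $\phi$. The binomial expansion turns the left side of (3.9) into $e^{f'}\tilde{\mathbb E}\sum_Xe^{-\tilde V(\Lambda\setminus X)}\tilde K(X)$, and $\tilde K$ factorizes over components. For connected $X$, define $\check K$ by

$$\tilde K(X)=\check K(X)+\sum_BR(B,X),\qquad R(B,X)=e^{-\tilde V(X)}\big(p(B,X)-1_{X=B}\,\bar p(B)\big).$$

Expanding the product over components gives a sum over *diagrams*. A diagram is a family of mutually non-touching connected polymers $X_i$, each carrying either the value $\check K(X_i)$ or a value $R(B,X_i)$. Such a *piece* has hull $\hat X_i$ in the first case and $\hat B$ in the second. The hull is connected and contains $X_i$. Let

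$$K'(U)=e^{-v_0(U)}\sum e^{-\tilde V(U\setminus\bigcup_iX_i)}\ \tilde{\mathbb E}\prod_i(\text{value of }X_i),\tag{3.12}$$

summed over the diagrams whose hulls have union $U$. Then (3.9) holds.

By (3.2), the fields $\zeta$ seen by different components of $U$ are independent, so $K'$ factorizes. Locality, holomorphy and the symmetries are inherited. A source enters only through terms near $a$ or $b$, or through the shift of the mean, whose range is half a $(j+1)$-block up to a bounded number of sites. This gives the support conditions in (c).

It remains to bound $K'$. Diagrams consisting of one piece of type $R$ cancel, because for each $B$

$$\sum_Xe^{-\tilde V(U\setminus X)}R(B,X)=e^{-\tilde V(U)}\big(\bar p(B)-\bar p(B)\big)=0 .$$

**Step 3: bounds on the pieces.** Fix a connected $U$ and $\phi\in S_{j+1}(U)$. For $j$-blocks $B\subset U$, put

$$\Theta(B)=\exp\big\{2\nu_j(B)-7\mu_{j+1}(B)+\ell^{-Q-1}\|\phi\|^2_{j+1,B^*\cap U}+c_\ell\xi_B^2\big\},$$

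and let $\Theta(X)=\prod_{B\subset X}\Theta(B)$. The third term in the exponent absorbs any fixed power of $1+\|\phi\|_{j,B^*\cap U}$, at the cost of a factor $C_\ell$.

By (3.6), $|e^{-\tilde V(B)}|\le e^{C\ell^{-Q}}\Theta(B)$. By (3.4) and $|\phi+\zeta|^2\ge\frac12|\phi|^2-|\zeta|^2$,

$$W_j(B,\phi+\zeta)\le\exp\big\{2\nu_j(B)-7\mu_{j+1}(B)+3\|\zeta\|_{j,B}^2\big\}.$$

Suppose $X$ is small and $|F|_j\le W_j(X)$ on $S_j(X)$. Apply Cauchy's estimate to $z\mapsto F(\phi+z\zeta)$ on discs of radius $1/(2\|\zeta\|_{j,X})$ centred on $[0,1]$. These stay in $S_j(X)$ by (3.4). Since $\|\zeta\|_{j,B}=\eta^2\xi_B$, we get

$$|F(\phi+\zeta)-F(\phi)|_j\le C_\ell\,\eta^2\,\Theta(X).\tag{3.13}$$

This applies to $K(X)/\eta$ and, by (3.6), to $e^{-V(B)}/C$.

Now expand $e^{-\psi}$ and $e^{-\tilde V}=e^{-V+v}$ to first order. The remainder of the second expansion is controlled by (3.6) for $V-\theta v$, $0\le\theta\le1$. With errors measured in $|\cdot|_j$,

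$$\delta(B)=-e^{-V(B)}\bar p(B)+O\big(C_\ell\eta^2\Theta(B)\big).\tag{3.14}$$

Hence $\delta(B)$, and $e^{-\psi(Y)}K(Y,\phi+\zeta)$ for connected $Y$, are each at most $C_A\eta A^{-|\cdot|}\Theta(\cdot)$ on their polymer. For connected $X$ with $|X|\ge2$, each of the fewer than $2^{|X|}$ terms $Y\ne X$ in $\tilde K(X)$ has at least two such factors. For $|X|=1$, the leading term of (3.14) cancels the term $\bar p$ in $R$. Using (3.13) once more, we find

$$\check K(X)=O\big(C_A\eta^2(2/A)^{|X|}\Theta(X)\big)+\begin{cases}K^\circ(X,\phi),&X\text{ small},\\ e^{-\psi(X)}K(X,\phi+\zeta),&|X|>2^d.\end{cases}\tag{3.15}$$

In the second case, the main term is at most $C_\ell\eta A^{2^d-|X|}\Theta(X)$. Every piece of either type is at most $C_A\eta(2/A)^{|X|}\Theta(X)$.

**Step 4: summation.** By (3.4) and (3.5),

$$e^{|v_0(U)|}\prod_{B\subset U}e^{C\ell^{-Q}}\Theta(B)\le C^{|U|}W_{j+1}(U)\prod_{B\subset U}e^{c_\ell\xi_B^2}.$$

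By (3.2) and (b), the tilting density has $L^2$ norm at most $C_\ell$ in $|\cdot|_j$. Also $|\cdot|_{j+1}\le\ell^{2\Delta}|\cdot|_j$. So, by Cauchy–Schwarz and (3.5), a diagram with pieces bounded by $\varepsilon_i\Theta(X_i)$ contributes at most

$$C_\ell\,C^{|U|}\,W_{j+1}(U)\prod_i\varepsilon_i$$

to $|K'(U)|_{j+1}$.

At most $C^k$ connected polymers of size $k$ contain a given block, and each can carry at most $C$ different values. By (3.3), $|U|\le\sum_i(2^d+|X_i|/4)$. We may therefore distribute the factor $(eCA)^{|U|}$ among the pieces. Diagrams with at least two pieces then contribute to $\|K'\|_{j+1}$ at most

$$C_\ell\,e^{-|U|}\sum_{k\ge2}\frac{(C_A\eta|U|)^k}{k!}\le C_A\eta^2 .$$

The error term of (3.15), in diagrams with one piece, likewise contributes at most $C_A\eta^2$. The main term for a single piece with $|X|>2^d$ contributes, by (3.3), at most

$$C_\ell\,\eta\sum_{k>2^d}C^kA^{-3(k-2^d)/4}\le C_\ell A^{-3/4}\eta .$$

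**Step 5: contraction.** What is left is $e^{-v_0(U)}\sum_Xe^{-\tilde V(U\setminus X)}K^\circ(X,\phi)$, summed over small $X$ with $\hat X=U$. It does not involve $\zeta$, and $|U|\le2^d$.

Let $\square\subset X^*$ be the smallest box containing $X$ and all $B$ with $p(B,X)\ne0$. On $S_j(X)$,

$$|K^\circ(X)|_j\le C\eta\,e^{\nu_j(X)}(1+\|\phi\|_{j,\square})^4 .\tag{3.16}$$

Put $S=1+\|\phi\|_{j+1,U}$ and fix $x_0\in\square$. With the Taylor remainder $\phi^{\rm rem}$ of (B.1), define

$$\phi_\tau=\sum_{|\alpha|<Q}\tau^{Q+4|\alpha|}\pi_\alpha(\cdot-x_0)D^\alpha\phi_{x_0}+\tau^{5Q}\phi^{\rm rem}.$$

Then $\phi_1=\phi$. By (B.1), $\|\phi_\tau\|_{j,\square}<1$ for $|\tau|\le\tau_0:=c\,\ell^{1/4}S^{-1/Q}$.

A component of $K^\circ(X,\phi_\tau)$ of order $\vartheta$ is $O(\tau^{4\vartheta})$ as $\tau\to0$. If $\tau_0>1$, the Schwarz lemma gains a factor $\tau_0^{-4\vartheta}$ over its bound on the unit ball. If $\tau_0\le1$, this factor is at least one and we use (3.16) directly. In both cases the component, multiplied by its weight in $|\cdot|_j$, is at most $C\eta\,\ell^{-\vartheta}e^{\nu_j(X)}S^9$.

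By (3.6),

$$|e^{-\tilde V(U\setminus X)}|\le C\exp\{\nu_j(U)-7\mu_{j+1}(U)+C\ell^{-Q}S^2\}.$$

By (3.5), $S^2\le C(1+\mu_{j+1}(U)+\nu_{j+1}(U))$. So the product of the two bounds is at most $C\eta\,\ell^{-\vartheta}W_{j+1}(U)$. Now count the terms.

- For the component $0$ there are at most $C\ell^Q$ polymers, and $\vartheta=Q+\frac12$.
- For $a$ and $b$ there are at most $C$. The weight grows by $\ell^\Delta$, and $\vartheta=\frac34Q>\Delta+\frac12$.
- For $ab$ there are none if $j<j_*$. Otherwise there are at most $C$, the weight is unchanged, and $\vartheta=Q/2$.

Altogether,

$$\|K'\|_{j+1}\le\big(C\ell^{-1/2}+C_\ell A^{-3/4}+C_A\eta\big)\eta\le\ell^{-1/8}\eta=\eta_{j+1},$$

by the order in which the parameters were chosen. This proves the proposition. ∎

## 4 Lifshitz points of arbitrary order

### 4.1 Initial data

Let $r$ be symmetric with $\|r\|_{j_0}\le M\eta_{j_0}$. Write $r(\Lambda)=(\phi,\hat r\phi)$. By reflection symmetry, $\hat r$ is a polynomial in $\omega$, and its coefficients are at most $C\eta_{j_0}$.

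Let $\Pi$ project onto the monomials with $|\beta|\ge L$ in case (i), and with $|\beta|>L$ in case (ii). Set

$$E=E_0-2\epsilon\,\Pi\hat r,\qquad E_\kappa=E_0+2\epsilon(1-\Pi)\hat r .\tag{4.1}$$

Then $E_\kappa$ has the form stated in the theorem, and

$$\mathcal H=\frac1{2\epsilon}(\phi,E\phi)+r(\Lambda)+\sum_xu(\phi_x).$$

Thus the surplus terms of $r$ are compensated in the covariance and never appear in $\mathcal H$. Let $P$ be the part of degree $2L$ in the Taylor series of $E$ in $k$.

The function $Z_{j_0}=\exp\{s\phi_a^1+t\phi_b^1-r(\Lambda)-\sum_xu(\phi_x)\}$ has the form (3.7), with $V=r+g(\phi\cdot\phi)^2$ and

$$K(X)=\prod_{B\subset X}K(B),\qquad K(B)=e^{-r(B)-\sum_{x\in B}u(\phi_x)}-e^{-V(B)} .$$

To check (3.8), write $h=h_{j_0}$, so that a block has $h^{-4}$ sites. On the strip, (2.3) gives $|e^{-u(\phi_x)}|\le e^{Ch^4-8h^2|\phi_x|^2}$. As in the proof of (3.6), both terms of $K(B)$ are then at most $Ce^{\nu_{j_0}/2-7\mu_{j_0}}$.

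If $\|\phi\|_{j_0,B}\le h^{-1/6}$, their exponents differ by at most $Ch^{-4}(h^{5/6})^6=Ch$. Otherwise $\mu_{j_0}+\nu_{j_0}\ge ch^{-1/3}$ by (3.5). In both cases $|K(B)|\le ChW_{j_0}(B)$. Hence $\|K\|_{j_0}\le CAh\le\eta_{j_0}$.

### 4.2 Tuning the couplings

Work on $\mathbb Z^d$ with $s=t=0$. Consider the sequences $(r_j)_{j\ge j_0}$ of symmetric quadratic terms with $\|r_j\|_j\le M\eta_j$. They form a convex set that is compact in the product topology.

Given such a sequence, define $E$ and $K_{j_0}$ from $r_{j_0}$ as above, and put $g_{j_0}=g$. Apply the proposition successively to $r_j+g_j(\phi\cdot\phi)^2$ and $K_j$. This defines $g_{j+1}$, $K_{j+1}$ and a polynomial $v_j$, whose quadratic part we call $\delta r_j$. By (3.10), $|g_j-g|\le M\eta_{j_0}$, so the construction never stops.

The norm $\|r\|_j$ is nondecreasing in $j$. Therefore

$$\Big\|\sum_{i\ge j}\delta r_i\Big\|_j\le\frac M2\sum_{i\ge j}\eta_i\le M\eta_j ,$$

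and $(r_j)\mapsto(\sum_{i\ge j}\delta r_i)$ maps our set into itself.

This map is continuous. Indeed, (3.12) is a finite sum of finite-dimensional Gaussian integrals with continuous covariances. The integrands are continuous and, by Step 4, locally uniformly bounded in $L^2$. The Taylor coefficients are given by Cauchy's formula, and the series $\sum_i\delta r_i$ converges uniformly.

The Schauder–Tychonoff theorem gives a fixed point. It satisfies $r_{j+1}=r_j-\delta r_j$, so it is a true trajectory of the proposition. We define $\kappa$ by (4.1) with this $r_{j_0}$.

Now restore the sources. Condition (b) persists by (3.10). The terms $v$ and $\psi$ are determined by small polymers, and (3.12) is local. By induction, $K_j(X)$ on $\Lambda_N$ agrees with its version on $\mathbb Z^d$ when $X$ spans less than a third of each period. Hence, for $N$ large compared with $a$ and $b$, the same $V_j$ and $f_j$ occur on $\Lambda_N$ for all $j\le N-1$. Up to a constant factor, $Z[V_j,f_j,K_j]$ is the convolution $Z_j$ of $Z_{j_0}$ with the Gaussian measure of covariance $\epsilon\sum_{i<j}\Gamma_i$.

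### 4.3 The infinite-volume limit

Take $j=N-1$, so that $\Lambda$ has $\ell^Q$ blocks. The polymer sum $\Sigma$ in (3.7) satisfies

$$|\Sigma-e^{-V_j(\Lambda)}|_j\le C_A\eta_jW_j(\Lambda).\tag{4.2}$$

It remains to integrate $Z_j$ over $\phi=\varphi+\zeta_*$. The constant mode $\varphi\in\mathbb R^n$ has Lebesgue measure. The Gaussian field $\zeta_*$ carries the nonzero modes of $\epsilon\sum_{i\ge j}\Gamma_i$.

By (A.1), the covariance of $\zeta_*$ obeys the derivative bounds in (3.2). As in appendix B, $\eta_j^{-2}\|\zeta_*\|_{j,\Lambda}$ therefore has Gaussian tails uniformly in $N$. It follows that

$$\int d\varphi\ \mathbb E\big[(1+\|\phi\|_{j,\Lambda})^2W_j(\Lambda)\big]\le C_\ell h_j^n,\qquad\int d\varphi\ \mathbb E\,e^{-V_j(\Lambda)}\ge c_\ell h_j^n .$$

The lower bound comes from the region $|\varphi|\le h_j$, $\|\zeta_*\|_{j,\Lambda}\le1$.

The $st$ component of $e^{f_j}\Sigma$ is $(q_j+l_al_b)\Sigma_0+l_a\Sigma_b+l_b\Sigma_a+\Sigma_{ab}$, and $|l_a|,|l_b|\le Ch_j\|\phi\|_{j,\Lambda}$. With (4.2), this gives

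$$\langle\phi_a^1\phi_b^1\rangle_{\Lambda_N}=q_{N-1}+o(1)\qquad(N\to\infty).\tag{4.3}$$

### 4.4 The amplitude and the error term

By (3.10), $\lambda_0^a$ converges as $j\to\infty$. We show that its limit is the first unit vector $e^1$ of $\mathbb R^n$. Gaussian integration by parts gives

$$Z_{j,a}=\phi_a^1Z_{j,0}+\sum_{y}\sum_{i<j}\epsilon\Gamma_i(a-y)\,\frac{\partial Z_{j,0}}{\partial\phi^1_y}.$$

Take $N=j+1$ and a real constant field $\varphi$ with $|\varphi|=h_j/2$. By translation invariance, the derivative does not depend on $y$. It equals $\ell^{-NQ}\partial Z_{j,0}/\partial\varphi^1$.

Now $\sum_y\sum_{i<j}\epsilon|\Gamma_i(y)|\le C_\ell\ell^{2Lj}$, and Cauchy's estimate gives $|\partial\Sigma_0/\partial\varphi^1|\le C_\ell/h_j$. Comparing with $Z_{j,a}\propto(\lambda_0^a\cdot\varphi)\Sigma_0+\Sigma_a$ and using (4.2), we find

$$\big|(\lambda_0^a-e^1)\cdot\varphi\big|\,\Sigma_0\le C_A\big(\ell^{-2j\Delta}h_j^{-1}+\eta_j\ell^{-j\Delta}\big)\le C_A\eta_j^3h_j .$$

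Since $\Sigma_0\ge c_\ell$, this proves $\lambda_0^a\to e^1$. The same holds for $b$. Summing (3.10), we obtain at scale $j$

$$|\lambda_\alpha-\delta_{\alpha0}e^1|\le C\eta_j^3\ell^{j|\alpha|}.$$

For $j<j_*$, both $\mathbb E[l_a(\zeta)l_b(\zeta)]$ and $\Gamma_j(a-b)$ vanish by (3.2). For $j\ge j_*$,

$$\mathbb E[l_a(\zeta)l_b(\zeta)]=\epsilon\Gamma_j(a-b)+O\big(C_\ell\eta_j^3\ell^{-2j\Delta}\big).$$

By (3.10), $q_j$ therefore converges, and

$$\lim_{j\to\infty}q_j=\epsilon E^{-1}(a-b)+O\big(C_\ell\,\ell^{-j_*(2\Delta+1/8)}\big).$$

Combining this with $\ell^{j_*+1}>\varrho(a-b)$, (4.3) and (A.2) proves the theorem. ∎

## 5 Discussion

We have extended the Lifshitz-point correlation function of [3] from the spherical model to interacting models with finitely many spin components. The conclusions and their limits are as follows.

1. For $d>d_+$, the scaling function (2.7) does not depend on $n$ or on the single-site potential. It is the same for soft spins and for spins of fixed length.

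2. The estimate (2.4) is pointwise and holds in every direction. In the scaling limit, the correction to $\Phi$ is $O(r_\perp^{-1/(8L)})$. We do not claim that this exponent is optimal.

3. For $m=1$ we have $d_+=5-1/L$. The theorem then covers every order $L-1$ and every $d\ge5$, which are all the integer dimensions in which Gaussian behaviour is expected. Only the $L$ couplings $\kappa_0,\dots,\kappa_{L-1}$ are tuned.

4. The antiferromagnetic correlations noticed in [3] survive at finite $n$. At large distances, the correlation changes sign at least $L-1$ times as the scaling variable varies. In the weakly coupled five-dimensional soft-spin ANNNI model, it is negative along the axis and decays as $r_\parallel^{-5}$, by (2.8).

5. For $m\ge2$, the polynomial $P$ in case (i) may contain mixed terms such as $k_1^2k_2^2$, whose role was pointed out in [17]. The function (2.7) is obtained in case (ii), where these terms are tuned as well.

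6. We identify the Lifshitz point through the decay (2.4), and we do not construct the adjacent ordered phases. The parameter $\epsilon$ must be small, and the volume limit is taken along the tori $\Lambda_N$.

7. The marginal case $d=d_+$ is not covered. It would require the second-order flow of the quartic coupling. For $d<d_+$, the expansions [5, 7] give anomalous exponents, so (1.1) is not expected to hold at finite $n$.

## Appendix A

**The decomposition.** On the Brillouin zone, $c\varrho(k)^{2L}\le E\le C\varrho(k)^{2L}$. Fix a large integer $p$. For $t\ge1$, put

$$\hat S_t=\frac{1-(1+t^{2L}E)^{-p}}E=\sum_{i=1}^p\frac{t^{2L}}{(1+t^{2L}E)^i},\qquad F_t=\frac{t^{2L}}{(1+t^{2L}E)^{p+1}} .$$

Then $t\,\partial_t\hat S_t=2Lp\,F_t$, $\hat S_t\ge F_t$, and $\hat S_t\uparrow1/E$.

With $\tau=t^{-1}+\varrho(k)$, we have $t^{-2L}+E\ge c\tau^{2L}$ and $|\partial^\alpha(t^{-2L}+E)|\le C_\alpha\tau^{2L-|\alpha|}$. Hence $|\partial^\alpha\hat S_t|\le C_\alpha\tau^{-2L-|\alpha|}$. Integrate by parts in the coordinate that realizes $\varrho(x)$. For all large multiples $q$ of $L$, this gives

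$$|\nabla^\alpha S_t(x)|\le C_{\alpha,q}\,t^{-2\Delta-|\alpha|}\big(t/\varrho(x)\big)^q .$$

Let $\chi$ be smooth and even, equal to one on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$. For a constant $R\le\ell$, set

$$\chi_j(x)=\prod_i\chi(x_i/\ell^{jw_i}),\qquad t_j=\ell^j/R,\qquad H_j=(1-\chi_j)S_{t_j}.$$

The kernel $H_j$ is supported where $\varrho(x)\ge cRt_j$. The Leibniz rule gives $\sum_x|\nabla^\alpha H_j|\le C_\alpha R^{-1}t_j^{2L-|\alpha|}$. Applying this to each term of $(1+t_j^{2L}E_0)^{p+1}$ yields $|\hat H_j|\le CR^{-1}F_{t_j}$.

Define $\Gamma_1=\chi_2S_{t_2}$, and $\Gamma_j=\chi_{j+1}S_{t_{j+1}}-\chi_jS_{t_j}$ for $j\ge2$. These kernels are symmetric, continuous in $E$, and have the range stated in (3.2). For $j\ge2$,

$$\hat\Gamma_j=2Lp\int_{t_j}^{t_{j+1}}F_t\,\frac{dt}t-\hat H_{j+1}+\hat H_j .$$

The two ends of the integral contribute at least $c(F_{t_j}+F_{t_{j+1}})$. So $\hat\Gamma_j\ge0$ once $R$ is large, independently of $\ell$. Similarly, $\hat\Gamma_1=\hat S_{t_2}-\hat H_2\ge0$. The sum telescopes to $1/E$ for $k\neq0$, and

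$$0\le\hat\Gamma_j(k)\le C_\ell\,\ell^{2Lj}\big(1+\ell^j\varrho(k)\big)^{-2L(p+1)} .\tag{A.1}$$

Multiplying by $\varrho(k)^{|\alpha|}$ and integrating gives the bounds in (3.2). On a torus we use the periodized kernels.

**The continuum limit.** We claim that

$$E^{-1}(x)=G_P(x)+O\big(\varrho(x)^{-2\Delta-2}\big).\tag{A.2}$$

Let $\chi_0(k)$ be a smooth cutoff equal to one near $k=0$. The Fourier transforms of $(1-\chi_0)/E$ and $(1-\chi_0)/P$ decay faster than any power at infinity.

The Taylor series of $E-P$ starts in degree at least $2L+2$. Hence

$$\big|\partial^\alpha\big(\chi_0(E^{-1}-P^{-1})\big)\big|\le C_\alpha\,\varrho(k)^{2-2L-|\alpha|}.$$

In a smooth dyadic partition, the shell $\varrho(k)\approx2^{-i}$ therefore contributes at most $C_q2^{-i(2\Delta+2)}\min\big(1,(2^{-i}\varrho(x))^{-q}\big)$. Summing over $i$ proves (A.2). Only $d>d_-$ was used here.

## Appendix B

**Taylor's formula.** Let $\square$ be a box made of at most $C$ $j$-blocks, and let $x_0\in\square$. The polynomial $D^\beta\pi_\alpha(\cdot-x_0)$ vanishes unless $\beta\le\alpha$ componentwise, and it is at most $C\ell^{j(|\alpha|-|\beta|)}$ on $\square$. We claim that

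$$\phi=\sum_{|\alpha|<Q}\pi_\alpha(\cdot-x_0)D^\alpha\phi_{x_0}+\phi^{\rm rem},\qquad\|\phi^{\rm rem}\|_{j,\square}\le C[\phi]_{j,\square}.\tag{B.1}$$

For $|\alpha|\ge Q$, we have $D^\alpha\phi^{\rm rem}=D^\alpha\phi$. For $|\alpha|<Q$, the function $D^\alpha\phi^{\rm rem}$ vanishes at $x_0$. Its increments are given by

$$(T_i-1)D_i^{2k}=D_i^{2k+1}+\tfrac12D_i^{2k+2},\qquad(T_i-1)D_i^{2k+1}=\tfrac12(1+T_i)D_i^{2k+2}.$$

Sum these along a path in $\square$ with at most $C\ell^{jw_i}$ steps in direction $i$. Downward induction on $|\alpha|$ gives (B.1).

For polynomials of degree less than $Q$, the norms $\|\cdot\|_{j,B}$ and $\mu_j(B)^{1/2}$ are uniformly equivalent. This follows by rescaling $B$ to the unit cube, where the Riemann sums converge. Together with (B.1), it proves the first bound in (3.5).

**Local polynomials.** Let $F_0$ be $O(n)$ invariant and bounded by $\eta$ for $\|\phi\|_{j,X}<1$, with $X$ small and $B\subset X$. Centre the $\pi_\alpha$ at the centre of $B$. Odd Taylor terms vanish, so $F_0-v(B)$ has order $Q+\frac12$ exactly when three conditions hold:

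- the values at $\phi=0$ agree;
- the quartic terms agree on constant fields;
- the quadratic terms agree on the pairs $(\pi_{\alpha'},\pi_{\beta'})$ with $|\alpha'|+|\beta'|\le Q/2$.

The first two conditions fix $v_0$ and $g_v$. The third reads

$$\sum_{\alpha\le\alpha',\,\beta\le\beta'}z_{\alpha\beta}\sum_{x\in B}D^\alpha\pi_{\alpha'}\,D^\beta\pi_{\beta'}=F_0^{(2)}(\pi_{\alpha'}e^1,\pi_{\beta'}e^1).$$

By Cauchy's estimate, the right side is at most $C\eta h_j^{-2}\ell^{j(|\alpha'|+|\beta'|)}$. In the units of $\|\cdot\|_j$, the system is triangular with unit diagonal and bounded entries. Thus $v$ exists, is unique, and obeys $\|v\|_j\le C\eta$.

**Stability.** On $S_i(B)$,

$$g_v\,\mathrm{Re}\,(\phi_x\cdot\phi_x)^2\ge\tfrac g4|\phi_x|^4-Ch_i^4\ge8h_i^2|\phi_x|^2-C'h_i^4 .$$

The sum over $B$ is at least $8\mu_i(B)-C\ell^{(j-i)Q}$. By (3.4) and (3.5),

$$|r(B)|\le C\ell^{-Q}\big(\mu_j(B)+\nu_j(B)\big)\le\mu_i(B)+\tfrac12\nu_j(B).$$

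Since $|v_0(B)|\le\ell^{-Q}$, this proves (3.6).

**The Gaussian bound.** Applying the one-dimensional Sobolev inequality in each coordinate gives

$$\max_B|F|^2\le C\sum_{\beta\in\{0,1\}^d}\ell^{2j|\beta|-jQ}\sum_{x\in B}|\nabla^\beta F_x|^2 .$$

Take $F=D^\alpha\zeta$. By (3.1) and (3.2), $\xi_B^2$ is then at most a convex combination of squares of centred Gaussian variables with variances at most $C_\ell$. Jensen's inequality gives $\mathbb Ee^{\theta\xi_B^2}\le2^{C_\ell\theta}$ for small $\theta>0$.

By the finite range, the blocks can be split into $C_\ell$ classes within each of which the $\xi_B$ are independent. Hölder's inequality over these classes gives the second bound in (3.5), once $c_\ell$ is small enough.

**Geometry.** A connected polymer $X$ can be traversed in at most $2|X|$ steps between touching blocks. Cut this walk into at most $\lceil9|X|/\ell\rceil$ segments of at most $\ell/4$ steps. Each segment, enlarged by $2^d$ layers, meets at most $2^d$ blocks of the next scale. Hence $|\hat X|\le2^d\lceil9|X|/\ell\rceil$, which gives (3.3) for large $\ell$.
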